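\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cut}{\operatorname{cut}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}

\title{A Simpler Parallel Minimum Cut Algorithm for Non-Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'opez-Mart\'inez, Mukhopadhyay and Nanongkai [SPAA'21] showed that a minimum cut of a weighted graph with $m\ge n^{1+\Omega(1)}$ edges can be found, with high probability, in $O(m\log n)$ work and $O(\log^3 n)$ depth. We give a short proof of their theorem for its whole range of parameters, with a slightly smaller work bound. We pack trees inside a union of $O(\log n)$ random minimum spanning trees, which makes a separate approximation algorithm unnecessary. We then search each tree by a recursion whose correctness follows from submodularity. It needs no path decomposition, no list of interested path pairs and no Monge matrix subroutine.
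\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

In the minimum cut (min-cut) problem we are given an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and positive edge weights $w$. The goal is to split $V$ into two nonempty sides so that the edges between them weigh as little as possible. Logarithms are base two, and \emph{with high probability} (w.h.p.) means with failure probability at most $n^{-a}$, for a constant $a$ of our choice.

Karger \cite{Kar00} solved the problem sequentially in near-linear time. He finds $O(\log n)$ spanning trees, one of which has at most two edges in a minimum cut, and then searches each tree for these edges. Mukhopadhyay and Nanongkai \cite{MN20} reduced this search to evaluating a near-linear number of cuts. Gawrychowski, Mozes and Weimann \cite{GMW21} simplified their method and obtained $O(m\log n)$ time for $m\ge n^{1+\Omega(1)}$.

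In parallel, depth $O(\log^3 n)$ was achieved with $O(m\log^4 n)$ work by Geissmann and Gianinazzi \cite{GG18}, and with $O(m\log^2 n)$ work by Anderson and Blelloch \cite{AB21}. The main theorem of L\'opez-Mart\'inez, Mukhopadhyay and Nanongkai \cite{LMN21} gives the same depth with work
\begin{equation}\label{eq:lmn}
O\left(\frac{m\log n}{\epsilon}+\frac{n^{1+2\epsilon}\log^2 n}{\epsilon^2}+n\log^5 n\right)
\qquad\text{for any }\epsilon\ge 1/\log n .
\end{equation}

\paragraph{Our results.} We give a simpler proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
For every $\epsilon$ with $1/\log n\le\epsilon\le 1$, a minimum cut of a weighted graph can be computed w.h.p.\ with $O(\log^3 n)$ depth and
\[
O\left(\frac{m\log n}{\epsilon}+\frac{n^{1+\epsilon}\log^3 n}{\epsilon}\right)
\]
work. The hidden constants do not depend on $\epsilon$.
\end{theorem}

Since $n^\epsilon=2^{\epsilon\log n}\ge\epsilon\log n$, we have
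\begin{equation}\label{eq:log}
\log n\le n^\epsilon/\epsilon ,
\end{equation}
so Theorem~\ref{thm:main} implies \eqref{eq:lmn}, even without its last term.\footnote{For $\epsilon>1$ the middle term of \eqref{eq:lmn} is $\Omega(n^3)$, and it suffices to apply the theorem with $\epsilon=1$.} If $m\ge n^{1+\delta}$ for a constant $\delta>0$, the choice $\epsilon=\delta/2$ gives $O(m\log n)$ work. Table~\ref{tab:compare} compares the two proofs. Apart from textbook facts, ours uses only the three classical theorems stated in Section~\ref{sec:tools}.

\emph{Remark:} We know of no earlier proof of \eqref{eq:lmn} other than that of \cite{LMN21}. The simple algorithm of Bhardwaj, Molina Lovett and Sandlund \cite{BLS20} is sequential and takes $O(m\log^3 n)$ time. Recent work that searches a tree by evaluating few cuts still uses the interested paths of \cite{MN20,GMW21}; see \cite{Lee26,Vau26}. Two recent preprints \cite{GH26,Lin26} announce sequential linear-time algorithms. We are not aware of versions of them with polylogarithmic depth, and we do not use them.

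\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.17\textwidth}|p{0.39\textwidth}|p{0.33\textwidth}|}
\hline
\textbf{Step} & \textbf{In \cite{LMN21}} & \textbf{Here}\\
\hline
Estimating the min-cut & Sampled, truncated, exclusive and certificate hierarchies; an exact min-cut computation on every layer & No separate algorithm; the packing tests each guess\\
\hline
Sparsifying & Capped binomial sampling, then a connectivity certificate & Independent random minimum spanning trees\\
\hline
Searching a tree & Path and centroid decompositions; two kinds of interest; listing of path pairs; Monge and partial Monge search & Two nested recursions on balanced edges; one uncrossing lemma\\
\hline
Evaluating cuts & Range tree with auxiliary trees & One tree of prefix sums\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs. Both also use greedy tree packing.}
\label{tab:compare}
\end{table}

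The first difficulty is to find the trees. They are packed in a sparse random sample of $G$, called a \emph{skeleton}, and the right sampling rate depends on the unknown min-cut value. A minimum spanning tree under random keys, however, contains a spanning forest of the sample for every rate at once. We show that $O(\log n)$ independent such trees therefore contain a skeleton for the right rate. Their union is so sparse that we can try all rates and keep the smallest at which the packing succeeds. Random keys go back to Karger \cite{Kar93}, and are used to estimate the min-cut in \cite{AB21}. Skeletons and the guessing of rates are also Karger's ideas \cite{Kar99} (see also \cite{BLS20}), and unions of forests are the certificates of Nagamochi and Ibaraki \cite{NI92}. Our contribution to this step is the way these ideas are combined.

The second difficulty is to find the two tree edges. A standard recursion on centroids, as in \cite{GZ22,CLP22}, lets us assume that they lie in two given disjoint subtrees. If both subtrees are paths, the cut values form a Monge matrix \cite{MN20}. One can then find the best partner of the middle edge of one path, and split the other path at that partner. The proofs in \cite{MN20,GMW21,LMN21} spend much of their effort on reducing trees to paths. Our main observation (Lemma~\ref{lem:uncross}) is that such a split can be made directly on trees, because the cut we seek is a \emph{global} minimum. The proof joins the majority argument behind the notion of interest in \cite{MN20} with an uncrossing argument in the style of Topkis \cite{Top78}.

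Two intermediate results of \cite{LMN21} are thus bypassed and not reproved: the approximation algorithm, and the algorithm for the best 2-respecting cut of an arbitrary tree.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the model and lists the results that we cite. Section~\ref{sec:pack} finds the trees. Section~\ref{sec:exact} searches them and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We assume that $G$ has no parallel edges. We also assume that it is connected, since otherwise a spanning forest reveals a cut of value zero. Thus $n-1\le m\le n^2$. For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight of the edges between $X$ and $Y$. Let $c(X)=w(X,V\setminus X)$, and let $\lambda$ be the minimum of $c(X)$ over $\emptyset\ne X\subsetneq V$. The function $c$ is \emph{submodular}: for all $X,Y\subseteq V$,
\[
c(X\cap Y)+c(X\cup Y)\le c(X)+c(Y).
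\]

\subsection{Model of Computation}

As in \cite{LMN21}, we measure work and depth and allow concurrent reads and writes. Arithmetic and comparisons on weights have unit cost, as does drawing a random integer of $O(\log n)$ bits. A randomized subroutine that exceeds its stated bounds is stopped, and we count this as a failure.

\subsection{Karger's Framework}

A cut \emph{2-respects} a spanning tree $T$ if at most two edges of $T$ cross it. For an edge $e$ of $T$, let $\cut(e)$ be the value of the unique cut crossed by $e$ and by no other edge of $T$. For distinct edges $e,f$ of $T$, let $\cut(e,f)$ be the value of the unique cut crossed by $e$, $f$ and no other edge of $T$. A \emph{cut query} asks for one of these values. We follow the outline of \cite{Kar00,MN20}.

\begin{algorithm}[H]
\caption{Outline of the min-cut algorithm.}
\begin{algorithmic}[1]
\State Find $O(\log n)$ spanning trees such that w.h.p.\ a minimum cut 2-respects one of them.
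\State For all trees in parallel, build a data structure for cut queries and use it to search the tree.
\State Return the lightest cut found.
\end{algorithmic}
\end{algorithm}

\subsection{Standard Tools}\label{sec:tools}

On inputs of size $k$, prefix sums take $O(k)$ work and $O(\log k)$ depth. Comparison sorting takes $O(k\log k)$ work and $O(\log k)$ depth, and so does computing preorder numbers and subtree sizes of a tree given by its list of edges \cite{JaJa92}. We also use the Chernoff bound and the following three theorems.

\begin{theorem}[\cite{KS96}]\label{thm:count}
For every integer $j\ge1$, a connected weighted graph has at most $n^{2j}$ cuts of value at most $j\lambda$.
\end{theorem}

\begin{theorem}[\cite{PR02}]\label{thm:mst}
A minimum spanning forest can be computed w.h.p.\ with $O(m+n)$ work and $O(\log n)$ depth.
\end{theorem}

\begin{theorem}[\cite{RR89}]\label{thm:sort}
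An array of $M$ items with keys in $\{1,\dots,M\}$ can be sorted with $O(M)$ work and $O(\log M)$ depth, with high probability in $M$. Items with equal keys may appear in any order.
\end{theorem}

\section{Packing Trees without Approximating Min-Cut}\label{sec:pack}

This section carries out the first step of the outline.

\begin{theorem}\label{thm:pack}
With $O(m\log n+n\log^4 n)$ work and $O(\log^3 n)$ depth, one can find $O(\log n)$ spanning trees of $G$ such that w.h.p.\ a minimum cut 2-respects one of them.
\end{theorem}

For the analysis, fix a minimum cut $S^*$. Let $\kappa=\lceil C\log n\rceil$ for a sufficiently large constant $C$. We have not optimized the constants.

\subsection{Skeletons from Random Spanning Trees}

Let $K$ be the least power of two with $K\ge1000m$. For every edge $e$ and every $i\in\{1,\dots,11\kappa\}$, draw an independent uniform number from $\{0,\frac1K,\dots,\frac{K-1}{K}\}$, and let $\key_i(e)$ be this number divided by $w(e)$. Then, for every $t>0$,
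\begin{equation}\label{eq:key}
1-\exp(-t\,w(e))\;\le\;\min\{1,t\,w(e)\}\;\le\;\Pr[\key_i(e)\le t]\;\le\;t\,w(e)+1/K .
\end{equation}

\begin{definition}[Skeletons]
Let $R_i$ be a minimum spanning tree of $G$ with respect to $\key_i$. For $t>0$, let $H_t$ be the unweighted multigraph on $V$ that has, for each $i$, a separate copy of every edge $e\in R_i$ with $\key_i(e)\le t$.
\end{definition}

The graph $H_t$ grows with $t$ and always has at most $11\kappa n$ edges.

\begin{lemma}\label{lem:skeleton}
Fix $t$ with $1/9\le t\lambda\le1/8$. Then w.h.p.\ at most $1.4\kappa$ edges of $H_t$ cross $S^*$, and $H_t$ is $\kappa$-edge-connected.
\end{lemma}

\begin{proof}
The number of pairs $(i,e)$ such that $e$ crosses $S^*$ and $\key_i(e)\le t$ is a sum of independent indicators. By \eqref{eq:key}, its mean is at most $11\kappa(1/8+1/1000)=1.386\kappa$. By the Chernoff bound it exceeds $1.4\kappa$ with probability $\exp(-\Omega(\kappa))$. This gives the first statement.

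Now consider a cut of value $\alpha\lambda$, where $\alpha\ge1$, and put $\rho=0.9^\alpha$. The tree $R_i$ contains an edge of least key in this cut. So it contributes an edge to the cut in $H_t$ unless all keys in the cut exceed $t$. By \eqref{eq:key}, the latter has probability at most $\exp(-\alpha/9)\le\rho$. Let $Y$ be the number of trees $R_i$ that contribute. By independence,
\[
\mathbb{E}[\rho^Y]\le\bigl(\rho+(1-\rho)\rho\bigr)^{11\kappa}=\bigl(\rho(2-\rho)\bigr)^{11\kappa}\le0.99^{11\kappa\alpha},
\]
where the last step uses Bernoulli's inequality twice: $2-\rho\le1+0.1\alpha\le1.1^\alpha$. Markov's inequality now gives
\[
\Pr[Y\le\kappa]\le\rho^{-\kappa}\,\mathbb{E}[\rho^Y]\le(0.99^{11}/0.9)^{\kappa\alpha}\le0.995^{\kappa\alpha}.
\]
By Theorem~\ref{thm:count}, at most $n^{2j+2}\le n^{4j}$ cuts have $\lfloor\alpha\rfloor=j$. So $H_t$ fails to be $\kappa$-edge-connected with probability at most $\sum_{j\ge1}(n^4\cdot0.995^\kappa)^j=n^{-\Omega(C)}$.
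\end{proof}

\subsection{Parallel Tree Packing}

\begin{definition}[Greedy packing]
A \emph{greedy packing} of a connected multigraph is a sequence of $\kappa^2$ spanning trees, chosen one at a time. The \emph{load} of an edge is the number of trees chosen so far that contain it. Each tree is a minimum spanning tree with respect to the current loads.
\end{definition}

The next lemma is the usual analysis of greedy packing \cite{PST95,You95,TK00}. We include its proof for completeness.

\begin{lemma}\label{lem:greedy}
If $H$ is $\kappa$-edge-connected and has at most $11\kappa n$ edges, then all loads in a greedy packing of $H$ are at most $2.1\kappa$.
\end{lemma}

\begin{proof}
Give an edge of load $\ell$ the length $1.05^\ell$, and let $\Phi$ be the total length of $H$. The next tree $T$ is also a minimum spanning tree for these lengths. Suppose that $T$ has $j\ge1$ edges longer than some $s\ge0$. Deleting them splits $T$ into $j+1$ parts. At least $j\kappa/2$ edges of $H$ join different parts, and by the minimality of $T$ all of them are longer than $s$. Integrating over $s$ shows that $T$ has length at most $2\Phi/\kappa$.

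Adding $T$ therefore multiplies $\Phi$ by at most $1+0.1/\kappa$. So every final load $\ell$ satisfies
\[
1.05^\ell\le11\kappa n\cdot\exp(0.1\kappa)\le\exp(0.102\kappa)\le1.05^{2.1\kappa},
\]
where the middle inequality holds because $C$ is large.
\end{proof}

\begin{algorithm}[H]
\caption{Finding the trees.}\label{alg:pack}
\begin{algorithmic}[1]
\State Compute $R_1,\dots,R_{11\kappa}$, and the least weight $\beta$ in a maximum-weight spanning tree of $G$.
\For{$t=(9/8)^j/(9m\beta)$ with $j=0,1,\dots,\lceil\log_{9/8}m\rceil$, in parallel}
  \If{$H_t$ is connected}
    \State Compute a greedy packing of $H_t$, and \emph{accept} $t$ if all loads are at most $2.1\kappa$.
  \EndIf
\EndFor
\State Take the smallest accepted $t$ (fail if there is none).
\State Return $\Theta(\log n)$ trees, drawn uniformly and independently from the packing of $H_t$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
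We run Algorithm~\ref{alg:pack}. Every cut contains an edge of the maximum-weight spanning tree, and the cut defined by the lightest edge of that tree contains no heavier edge. Hence $\beta\le\lambda\le m\beta$. It follows that one of the values tried, say $t^*$, satisfies $1/9\le t^*\lambda\le1/8$. Assume that the conclusion of Lemma~\ref{lem:skeleton} holds for $t^*$.

By Lemma~\ref{lem:greedy}, $t^*$ is accepted. So the chosen $t$ is at most $t^*$, and $H_t\subseteq H_{t^*}$ has at most $1.4\kappa$ edges crossing $S^*$. Each of them has load at most $2.1\kappa$. The $\kappa^2$ trees of the packing thus cross $S^*$ at most $2.94\kappa^2$ times in total, so at most $98\%$ of them cross it three or more times. Hence w.h.p.\ $S^*$ 2-respects one of the returned trees.

By Theorem~\ref{thm:mst}, the first line takes $O(m\log n)$ work and $O(\log n)$ depth. Each of the $O(\log n)$ packings consists of $\kappa^2$ successive minimum spanning tree computations on $O(n\log n)$ edges. Together they take $O(n\log^4 n)$ work and $O(\log^3 n)$ depth.
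\end{proof}

\section{Exact Min-Cut}\label{sec:exact}

Fix one of the trees $T$ given by Theorem~\ref{thm:pack}. By a standard transformation, we may assume that $T$ has maximum degree at most three. Replace each vertex of degree $d$ in $T$ by a path of $d$ copies. The edges of this path belong to both $G$ and $T$, and each weighs more than all the original edges together. Attach the $d$ original tree edges to distinct copies, and all other edges to the first copy.

The cuts that avoid the new edges correspond to the original cuts, with the same values and the same crossing tree edges. All other cuts are heavier. The transformation increases $n$ and $m$ by at most a constant factor, and takes $O(m+n\log n)$ work and $O(\log n)$ depth.

Section~\ref{sec:search} searches $T$ using cut queries, and Section~\ref{sec:dense} answers these queries.

\subsection{Parallel 2-Respecting Min-Cut}\label{sec:search}

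\begin{theorem}\label{thm:search}
Let $T$ be a spanning tree of $G$ of maximum degree at most three, and suppose that a cut query takes $\tau$ work and $O(\log n)$ depth. With $O((\tau+\log n)\,n\log^2 n)$ work and $O(\log^2 n)$ depth, one can deterministically find a cut of $G$ together with its value. If some minimum cut of $G$ 2-respects $T$, then the cut found is a minimum cut.
\end{theorem}

\subsubsection{Tree decomposition}

A \emph{subtree} is a connected subgraph of $T$. We identify a subtree with its set of edges, so a single vertex counts as empty. An edge $e$ of a subtree $A$ is \emph{balanced} if both components of $A-e$ have at most $2|A|/3$ edges.

\begin{claim}\label{clm:balanced}
Every nonempty subtree $A$ has a balanced edge, and one can be found with $O(|A|\log n)$ work and $O(\log n)$ depth.
\end{claim}

\begin{proof}
Let $v$ be a centroid of $A$, that is, a vertex such that each component of $A-v$ has at most $(|A|+1)/2$ vertices. There are at most three components, so the largest has $s\ge|A|/3$ vertices. Removing the edge that joins it to $v$ leaves subtrees with $s-1\le|A|/2$ and $|A|-s\le2|A|/3$ edges. To find a balanced edge, root $A$, compute its subtree sizes, and test every edge.
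\end{proof}

The algorithm queries $\cut(e)$ for every edge $e$ of $T$, calls $\textsc{Solve}(T)$ from Algorithm~\ref{alg:search}, and returns the lightest cut that it has queried.

The procedure $\textsc{Solve}$ removes a balanced edge $g$, and calls $\textsc{Search}$ for the pairs of edges on opposite sides of $g$. Within this search and all its recursive calls, $g$ is fixed. For an edge $e\ne g$ of $T$ we write
\[
S_e=\text{the vertex set of the component of $T-e$ that does not contain $g$.}
\]
Note that $S_e$ is defined in the whole tree $T$. Any two of these sets are nested or disjoint, and none of them contains an endpoint of $g$. If $e$ and $f$ lie on opposite sides of $g$, then $S_e\cap S_f=\emptyset$ and $\cut(e,f)=c(S_e\cup S_f)$.

\begin{algorithm}[H]
\caption{Searching a tree. A call returns at once if one of its arguments is empty.}\label{alg:search}
\begin{algorithmic}[1]
\Procedure{Solve}{$U$}\Comment{$U$ is a subtree}
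  \State Find a balanced edge $g$ of $U$, and let $U_1,U_2$ be the components of $U-g$.
  \State Query $\cut(g,f)$ for all $f\in U_1\cup U_2$.
  \State In parallel, call $\textsc{Solve}(U_1)$, $\textsc{Solve}(U_2)$ and $\textsc{Search}(U_1,U_2)$.
\EndProcedure
\Statex
\Procedure{Search}{$A,F$}\Comment{$A\subseteq U_1$ is a subtree, $F\subseteq U_2$ is any set of edges}
  \State Find a balanced edge $e$ of $A$.
  \State Let $\Ain$ be the component of $A-e$ that lies in $S_e$, and let $\Aout$ be the other one.
  \State Query $\cut(e,f)$ for all $f\in F$, and let $z\in F$ minimize $\cut(e,z)$.
  \State $I\gets\{f\in F:\ \cut(e,f)<\cut(e)\ \text{ and }\ S_z\not\subseteq S_f\}$.
  \State In parallel, call $\textsc{Search}(\Ain,\,I\cup\{z\})$ and $\textsc{Search}(\Aout,\,F\setminus I)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Since $z\notin I$, the edge $z$ is passed to both recursive calls of $\textsc{Search}$. Every other edge of $F$ is passed to exactly one.

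\subsubsection{Two edges in distinct subtrees}

The next lemma shows that this way of dividing $F$ cannot lose the optimum.

\begin{lemma}\label{lem:uncross}
Consider a call $\textsc{Search}(A,F)$. Suppose that $p\in A\setminus\{e\}$ and $q\in F$ satisfy $\cut(p,q)=\lambda<\cut(p)$. Then $q$ is passed to the same recursive call as $p$, or $\cut(p,z)=\lambda$.
\end{lemma}

\begin{proof}
Write $X=S_e$, $P=S_p$, $Q=S_q$ and $Z=S_z$. The sets $X,P$ lie on one side of $g$, and $Q,Z$ lie on the other. We have
\[
c(P\cup Q)=\lambda<c(P)\qquad\text{and}\qquad c(X\cup Z)\le c(X\cup Q),
\]
the latter by the choice of $z$. Assume that $p$ and $q$ are passed to different calls. It suffices to show that $c(P\cup Z)\le\lambda$.

\smallskip\noindent\emph{Case 1: $p\in\Ain$ and $q\notin I$.} Here $P\subseteq X$. Submodularity for $X$ and $P\cup Q$ gives
\[
c(P)+c(X\cup Q)\le c(X)+\lambda ,
\]
so $c(X\cup Q)<c(X)$. As $q\notin I$, we must have $Z\subseteq Q$. Submodularity for $X\cup Z$ and $P\cup Q$ now gives
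\[
c(P\cup Z)+c(X\cup Q)\le c(X\cup Z)+\lambda ,
\]
and hence $c(P\cup Z)\le\lambda$.

\smallskip\noindent\emph{Case 2: $p\in\Aout$ and $q\in I$.} Here $P\not\subseteq X$, $Z\not\subseteq Q$, and $c(X\cup Q)<c(X)$. Since $c(X\cup Q)=c(X)+c(Q)-2w(X,Q)$, we get $w(X,Q)>c(Q)/2$. In the same way, $c(P\cup Q)<c(P)$ gives $w(P,Q)>c(Q)/2$. Two disjoint sets cannot each receive more than half of the weight leaving $Q$. So $X$ and $P$ intersect, which forces $X\subseteq P$. Submodularity for $X\cup Z$ and $P\cup Q$ gives
\begin{equation}\label{eq:case2}
c\bigl(X\cup(Q\cap Z)\bigr)+c(P\cup Q\cup Z)\le c(X\cup Z)+\lambda .
\end{equation}
The set $P\cup Q\cup Z$ is nonempty and misses the endpoints of $g$, so $c(P\cup Q\cup Z)\ge\lambda$. If $Q$ and $Z$ were disjoint, \eqref{eq:case2} would give $c(X)\le c(X\cup Z)\le c(X\cup Q)$, a contradiction. Hence $Q\subseteq Z$. Then \eqref{eq:case2} reads $c(X\cup Q)+c(P\cup Z)\le c(X\cup Z)+\lambda$, and again $c(P\cup Z)\le\lambda$.
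\end{proof}

When $Q$ and $Z$ are disjoint, three edges of $T$ cross the cut $P\cup Q\cup Z$. This is the one place where $\lambda$ must be the minimum over all cuts, and not just over those that 2-respect $T$.

\begin{proof}[Proof of Theorem~\ref{thm:search}]
\emph{Correctness.} Suppose that a minimum cut 2-respects $T$. If $\cut(p)=\lambda$ for some tree edge $p$, the initial queries find it. Otherwise $\cut(p)>\lambda$ for all $p$, and $\cut(p,q)=\lambda$ for some pair $p,q$. Consider the deepest call $\textsc{Solve}(U)$ with $p,q\in U$. If $g\in\{p,q\}$, this call queries the pair. If not, then up to renaming $p\in U_1$ and $q\in U_2$, and we follow $p$ down the recursion of $\textsc{Search}(U_1,U_2)$. By Lemma~\ref{lem:uncross}, and because $z$ is passed to both calls, every call that receives $p$ also receives some $q'\in F$ with $\cut(p,q')=\lambda$. Eventually $p$ is chosen as the edge $e$, and a minimum cut is queried.

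\emph{Work and depth.} Root $T$ and number its vertices in preorder. Every set $S_f$ is then an interval or the complement of one, so containment can be tested in constant time. By Claim~\ref{clm:balanced}, a call whose arguments have $k$ edges in total takes $O(k(\tau+\log n))$ work and $O(\log n)$ depth, not counting its recursive calls. From any call to any of its children, the first argument loses at least a third of its edges. So the recursion has $O(\log n)$ levels, and the depth is $O(\log^2 n)$.

Consider one level of the recursion of $\textsc{Search}(U_1,U_2)$. Its subtrees $A$ are disjoint subsets of $U_1$. Each call on an earlier level has used up one edge $e$ of $U_1$ and duplicated one edge $z$, so the sets $F$ on this level have total size at most $|U_2|+|U_1|$. The whole search therefore takes $O(|U|(\tau+\log n)\log n)$ work. Finally, the subtrees $U$ on each of the $O(\log n)$ levels of $\textsc{Solve}$ are disjoint. Summing over them gives the stated work.
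\end{proof}

\subsection{Cut Queries for Dense Graphs}\label{sec:dense}

As in \cite{MN20,GMW21,LMN21}, we answer cut queries by summing weighted points in rectangles. The data structure is a variant of Chazelle's \cite{Cha88}, with the fan-out $n^\epsilon$ of \cite{GMW21}. We arrange it so that the order of equal keys in Theorem~\ref{thm:sort} does not matter.

\begin{lemma}\label{lem:query}
Let $1/\log n\le\epsilon\le1$. Given $G$ and a spanning tree $T$, one can build w.h.p., with $O(m/\epsilon+n\log n)$ work and $O(\log^2 n)$ depth, a data structure that answers a cut query with $O(n^\epsilon/\epsilon)$ work and $O(\log n)$ depth.
\end{lemma}

\begin{proof}
Number the vertices $0,\dots,n-1$ in preorder of $T$. Turn each edge $\{u,v\}$ of $G$ into two points $(u,v)$ and $(v,u)$, both with the weight of the edge. Then $c(S)$ is the weight of the points in $S\times(V\setminus S)$. In a cut query, $S$ is an interval or the symmetric difference of two intervals. So the answer is a signed sum of $O(1)$ values
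\[
D(x,y)=\text{the total weight of the points $(u,v)$ with $u<x$ and $v<y$},\qquad 0\le x,y\le n .
\]
Let $b=\lceil n^\epsilon\rceil$ and $h=\lfloor1/\epsilon\rfloor+1$. As $b^h>n$, we can write $u$ and $x$ with $h$ digits in base $b$, most significant first.

\smallskip\noindent\textbf{Preprocessing.} We build a tree of arrays, in which the points of an array on level $i$ share the first $i$ digits of $u$. The root, on level $0$, holds all $2m$ points sorted by $v$. Let $L$ be a nonempty array on level $i<h$. Divide $L$ into consecutive \emph{blocks} of exactly $b$ points, leaving out fewer than $b$ points at the end. For each digit $d$, the child $L_d$ holds those points of the blocks whose $u$ has next digit $d$. They are sorted by block number, with ties in any order.

For each digit $d$ and each $k$ with $1\le k\le\lfloor|L|/b\rfloor$, we store the number $N(d,k)$ and the total weight $W(d,k)$ of the points with next digit $d$ in the first $k$ blocks. These points are exactly the first $N(d,k)$ points of $L_d$.

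An array $L$ has at most $|L|$ pairs $(d,k)$, so a level has at most $2m$ triples $(L,d,k)$. Number these triples lexicographically, and sort the points of the level by the numbers of their triples, using Theorem~\ref{thm:sort} with the input padded to size $2m$. This yields all arrays of the next level, and prefix sums then yield $N$ and $W$. The root is also sorted by Theorem~\ref{thm:sort}, since $n\le2m$. Each level thus takes $O(m)$ work and $O(\log n)$ depth, and there are $O(1/\epsilon)=O(\log n)$ levels.

\smallskip\noindent\textbf{Query.} Fix $x$ and $y$. Let $\sigma(L,j)$ be the total weight of those among the first $j$ points of $L$ that have $u<x$. The points with $v<y$ form a prefix of the root, which we find by binary search. So $D(x,y)$ is a value of $\sigma$ at the root.

Suppose that the digits shared by the points of $L$ agree with those of $x$. Let $d$ be the next digit of $x$, and let $k=\lfloor j/b\rfloor$. Then
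\[
\sigma(L,j)=r+\sum_{d'<d}W(d',k)+\sigma\bigl(L_d,N(d,k)\bigr),
\]
where $r$ is the weight of the points with $u<x$ in positions $kb+1,\dots,j$ of $L$. There are fewer than $b$ such positions, and we inspect them directly. If $k=0$, only the term $r$ is present and the recursion stops. It also stops on level $h$, where all points have $u=x$ and $\sigma=0$.

We first find all the pairs $(L,j)$ in this recursion by at most $h$ successive look-ups in the tables $N$. We then add the $O(bh)$ terms in parallel. The work is $O(bh+\log n)$, which is $O(n^\epsilon/\epsilon)$ by \eqref{eq:log}. The depth is $O(h+\log n)=O(\log n)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the $O(\log n)$ trees of Theorem~\ref{thm:pack}. For all of them in parallel, reduce the maximum degree to three, build the data structure of Lemma~\ref{lem:query}, and apply Theorem~\ref{thm:search} with $\tau=O(n^\epsilon/\epsilon)$. Return the lightest cut found. W.h.p.\ no subroutine fails and a minimum cut 2-respects one of the trees, in which case the output is a minimum cut.

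Finding the trees takes $O(\log^3 n)$ depth, and the remaining steps take $O(\log^2 n)$. By \eqref{eq:log}, the total work is
\[
O(m\log n+n\log^4 n)+O(\log n)\cdot O\left(\frac m\epsilon+\frac{n^{1+\epsilon}\log^2 n}{\epsilon}\right)
=O\left(\frac{m\log n}{\epsilon}+\frac{n^{1+\epsilon}\log^3 n}{\epsilon}\right).\qedhere
\]
\end{proof}

\end{document}
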